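\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\W}{\widetilde W^{1,p}(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Minimizers for the Hardy inequality]{Minimizers for the $L^p$ Hardy inequality on $C^{1,\gamma}$ domains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49R05, 35B09, 35J92.}
\keywords{Hardy inequality, spectral gap, regularized distance, comparison principle.}

\begin{abstract}
We give a short proof of the theorem of Lamberti and Pinchover on the $L^p$ Hardy inequality in bounded and exterior domains of class $C^{1,\gamma}$. It covers the value of the Hardy constant at infinity, the equivalence between a spectral gap and the existence of a minimizer, and the two-sided estimates at the boundary and at infinity. No Green function, boundary regularity theory, Hopf lemma or criticality theory is used. From elliptic theory we quote only the interior continuity and positivity of solutions.
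\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $n\ge2$, let $\Omega\subset\R^n$ be a domain whose boundary is compact and nonempty, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\|\cdot\|$ for the norm of $L^p(\Omega)$, and $\W$ for the space of those $u\in W^{1,p}_{\loc}(\Omega)$ whose norm $\|\nabla u\|+\|u/\delta\|$ is finite. The {\em Hardy constant} of $\Omega$ is
\begin{equation}\label{ray}
H_p(\Omega)=\inf_{0\ne u\in\W}\frac{\|\nabla u\|^p}{\|u/\delta\|^p}.
\end{equation}
The infimum over $C_c^\infty(\Omega)$ is the same, see Section~\ref{sec2}. A minimizer is a weak solution of
\begin{equation}\label{eq}
-\Delta_pu=\lambda\,\delta^{-p}|u|^{p-2}u
\end{equation}
with $\lambda=H_p(\Omega)$, where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Call $\lambda$ {\em admissible} if \eqref{eq} has a positive supersolution in $\Omega\setminus K$ for some compact $K\subset\Omega$. The supremum $\lambda_{p,\infty}(\Omega)$ of the admissible numbers is the {\em Hardy constant at infinity}, and one speaks of a {\em spectral gap} when $H_p(\Omega)<\lambda_{p,\infty}(\Omega)$. As in \cite{LP}, we assume throughout that $p\ne n$ if $\Omega$ is unbounded. We set
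$$
\Lambda=\begin{cases}\bigl(\frac{p-1}{p}\bigr)^p&\text{if $\Omega$ is bounded,}\\[1mm]
\min\bigl\{\bigl(\frac{p-1}{p}\bigr)^p,\bigl|\frac{p-n}{p}\bigr|^p\bigr\}&\text{if $\Omega$ is unbounded.}\end{cases}
$$

For bounded $C^2$ domains, Marcus, Mizel and Pinchover \cite{MMP} and Marcus and Shafrir \cite{MS} showed that \eqref{ray} is attained exactly when $H_p(\Omega)<\Lambda$. Chabrowski and Willem \cite{CW} proved the existence part for exterior $C^2$ domains. Lamberti and Pinchover \cite[Theorems 4.1, 4.4, 5.1 and 5.4]{LP} treated bounded and exterior domains of class $C^{1,\gamma}$, $0<\gamma\le1$, where $\delta$ may fail to be differentiable arbitrarily close to the boundary. Their theorem says that $\lambda_{p,\infty}(\Omega)=\Lambda$, that a minimizer exists if and only if $H_p(\Omega)<\Lambda$, and that a positive minimizer is comparable to an explicit power of $\delta$ near $\partial\Omega$ and of $|x|$ near infinity. The corresponding lower bounds hold for all positive solutions of \eqref{eq}.

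The proof in \cite{LP} replaces $\delta$ by the Green function of the $p$-Laplacian. It therefore depends on the $C^{1,\tilde\gamma}$ regularity of $p$-harmonic functions up to the boundary and on the Hopf lemma in $C^{1,\gamma}$ domains. The minimizer is obtained from criticality theory as an Agmon ground state. The lower bounds use a comparison principle and integral estimates from \cite{MS}, and infinity is handled with results on Fuchsian singularities. The only later proof that we know is that of Das, Pinchover and Devyver \cite{DPD}, who extend the same method to weighted inequalities.

In the present paper we prove the whole theorem without these tools. Three observations take their place.

First, the explicit function
$$
\rho(x)=\Bigl(k_n\int_{\R^n\setminus\Omega}|x-y|^{-n-2}\dy\Bigr)^{-1/2}
$$
can be used instead of the Green function. It is not $p$-harmonic, but comparison with a tangent half-space shows that the relative error is $O(\delta^\gamma)$, and the barriers have to absorb an error of this kind anyway. A single computation then gives the barriers at $\partial\Omega$ and at infinity, for $p<n$ and $p>n$ alike.

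Second, there are compactly supported cut-off functions $\eta_\eps\uparrow1$ such that $|\nabla\eta_\eps|\le\eps/\delta$. They show at once that, when there is a spectral gap, a minimizing sequence loses no mass.

Third, the same cut-offs give a comparison principle in which nothing is assumed about the growth of the supersolution or of its gradient. It yields both the upper and the lower bounds.

Each ingredient has predecessors. Building barriers from a regularized distance is classical, see Lieberman \cite{Li}. The formula for $\rho$ is a volume version of the smooth distance of David, Feneuil and Mayboroda \cite{DFM}. Perturbing a power by a higher power is Agmon's trick, which is used in \cite{MMP,MS,LP}, and the limit in the exponent in Section~\ref{sec5} is taken from \cite{MS,LP}. That a spectral gap gives a minimizer is known in general settings through concentration compactness or criticality theory, see \cite{Te,DP}. Our argument for it is an $L^p$ form of the IMS localization \cite{CFKS}. Our comparison principle is a variant of \cite[Proposition~3.1]{MS}, and its proof uses the test functions of D\'{\i}az and Sa\'a \cite{DS} and Picone's inequality \cite{AH}. All these steps are proved below.

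Section~\ref{sec2} contains the existence criterion and the comparison principle, neither of which needs any smoothness of $\partial\Omega$. The barriers are built in Section~\ref{sec3}. The theorem of Lamberti and Pinchover consists of Theorems~\ref{upper} and~\ref{lower}, proved in Sections~\ref{sec4} and~\ref{sec5}. Their complements on $C^1$ domains and on solutions of minimal growth follow in Theorem~\ref{weak} and Corollary~\ref{cor}.

\section{Preliminaries}\label{sec2}

Differential inequalities in an open set $U\subset\Omega$ are meant in the weak sense, for functions in $W^{1,p}_{\loc}(U)$. By mollification, they can be tested with any non-negative $W^{1,p}$ function having compact support in $U$. We use the following classical interior result \cite{Se,Tr}: {\em if $V\in L^\infty_{\loc}$, then weak solutions of $-\Delta_pu=V|u|^{p-2}u$ are continuous, and a non-negative solution in a domain is either positive or identically zero.} If $u$ minimizes \eqref{ray}, then so does $|u|$. Hence every minimizer is continuous and, up to its sign, positive.

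Put $A(X)=|X|^{p-2}X$. By Young's inequality,
\begin{equation}\label{young}
pA(Y)\cdot X-(p-1)|Y|^p\le|X|^p\qquad\text{for all }X,Y\in\R^n.
\end{equation}
For $0<\eps\le1$ we define on $\Omega$
\begin{equation}\label{cut}
\eta_\eps=\min\{1,(2-\eps|\log\delta|)_+\},\qquad\text{so that}\quad|\nabla\eta_\eps|\le\eps/\delta.
\end{equation}
Since $\partial\Omega$ is compact, $\eta_\eps$ has compact support in $\Omega$. On any given compact subset of $\Omega$ it equals $1$ for small $\eps$. If $\varphi\in\W$, then $\eta_\eps\varphi\to\varphi$ in $\W$, by \eqref{cut} and dominated convergence. Supports will always be taken relative to $\Omega$. Mollifying $\eta_\eps\varphi$, we see that every $\varphi\in\W$ supported in an open set $U\subset\Omega$ is a limit of functions in $C_c^\infty(U)$. In particular, $C_c^\infty(\Omega)$ is dense in $\W$, and $\W=W^{1,p}_0(\Omega)$ if $\Omega$ is bounded and $H_p(\Omega)>0$.

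The first lemma is well known \cite{AH}.

\begin{lem}\label{picone}
If $\lambda\ge0$ and \eqref{eq} has a positive supersolution $u$ in an open set $U\subset\Omega$, then $\lambda\|\varphi/\delta\|^p\le\|\nabla\varphi\|^p$ for all $\varphi\in\W$ supported in $U$.
\end{lem}

\begin{proof}
We may assume that $\varphi\in C_c^\infty(U)$. Test with $|\varphi|^p(u+s)^{1-p}$, where $s>0$, and apply \eqref{young} with $X=\nabla\varphi$ and $Y=\varphi\nabla u/(u+s)$. This gives
$$
\lambda\int_U\Bigl(\frac{u}{u+s}\Bigr)^{p-1}\frac{|\varphi|^p}{\delta^p}\dx\le\|\nabla\varphi\|^p .
$$
Now let $s\to0$.
\end{proof}

\begin{lem}\label{gap}
If $H_p(\Omega)<\lambda_{p,\infty}(\Omega)$, then \eqref{ray} has a minimizer.
\end{lem}

\begin{proof}
Write $H=H_p(\Omega)$, and take an admissible $\lambda>H$ with its compact set $K$. Let $\eps$ be so small that $\eta=\eta_\eps$ equals $1$ near $K$, and put
$$
(\chi_1,\chi_2)=\frac{(\eta,1-\eta)}{(\eta^p+(1-\eta)^p)^{1/p}}.
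$$
Then $\chi_1^p+\chi_2^p=1$, the support of $\chi_1$ is compact, and that of $\chi_2$ misses $K$. Both are Lipschitz functions of $\eta$, so $|\nabla\chi_1|+|\nabla\chi_2|\le C\eps/\delta$ with $C=C(p)$. Let $\varphi\in\W$ and $\|\varphi/\delta\|=1$. We apply \eqref{ray} to $\chi_1\varphi$, Lemma~\ref{picone} to $\chi_2\varphi$, and then Minkowski's inequality:
\begin{equation}\label{ims}
\begin{split}
H+(\lambda-H)\bigl(1-\|\chi_1\varphi/\delta\|^p\bigr)&=H\|\chi_1\varphi/\delta\|^p+\lambda\|\chi_2\varphi/\delta\|^p\\
&\le\|\nabla(\chi_1\varphi)\|^p+\|\nabla(\chi_2\varphi)\|^p\le(\|\nabla\varphi\|+C\eps)^p.
\end{split}
\end{equation}

Let $(u_k)$ be a minimizing sequence with $\|u_k/\delta\|=1$. A subsequence converges to some $u$ weakly in $\W$ and, by Rellich's theorem, strongly in $L^p_{\loc}(\Omega)$. Along it, $\|\chi_1u_k/\delta\|\to\|\chi_1u/\delta\|\le\|u/\delta\|$, so \eqref{ims} gives
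$$
H+(\lambda-H)\bigl(1-\|u/\delta\|^p\bigr)\le(H^{1/p}+C\eps)^p.
$$
Letting $\eps\to0$ we get $\|u/\delta\|\ge1$. By lower semicontinuity $\|\nabla u\|^p\le H$, so $u$ is a minimizer.
\end{proof}

\begin{lem}\label{comp}
Let $U\subset\Omega$ be open, and let $u,v\in W^{1,p}_{\loc}(U)$ be continuous positive functions such that
$$
-\Delta_pv\le V_1v^{p-1},\qquad-\Delta_pu\ge V_2u^{p-1}\qquad\text{in }U,
$$
where $V_1,V_2\in L^\infty_{\loc}(U)$ and $V_1<V_2$. Assume that $|\nabla v|+v/\delta\in L^p(U)$, and that the closure of $\{v>u\}$ relative to $\Omega$ is contained in $U$. Then $v\le u$ in $U$.
\end{lem}

\begin{proof}
Let $\eta=\eta_\eps$ and $\phi=\eta^p(v^p-u^p)_+$. The support of $\phi$ is a compact subset of $U$, so $\phi u^{1-p}$ and $\phi v^{1-p}$ are valid test functions. They vanish, together with their gradients, a.e.\ on $\{v\le u\}$. On $\{v>u\}$ put
$$
X=\eta\frac{\nabla v}{v},\qquad Y=\eta\frac{\nabla u}{u},\qquad Z=\Bigl(1-\frac{u^p}{v^p}\Bigr)\nabla\eta .
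$$
There $\nabla\phi=p\eta^{p-1}\bigl(v^p(X+Z)-u^pY\bigr)$. Hence, by \eqref{young},
\begin{align*}
A(\nabla u)\cdot\nabla(\phi u^{1-p})&=v^p\bigl[pA(Y)\cdot(X+Z)-(p-1)|Y|^p\bigr]-u^p|Y|^p\\
&\le v^p|X+Z|^p-u^p|Y|^p,\\
A(\nabla v)\cdot\nabla(\phi v^{1-p})&=v^p\bigl[|X|^p+pA(X)\cdot Z\bigr]-u^p\bigl[pA(X)\cdot Y-(p-1)|X|^p\bigr]\\
&\ge v^p\bigl[|X|^p+pA(X)\cdot Z\bigr]-u^p|Y|^p.
\end{align*}
When the two tested inequalities are subtracted, $Y$ drops out:
\begin{align*}
\int_U(V_2-V_1)\phi\dx&\le\int_{\{v>u\}}v^p\bigl(|X+Z|^p-|X|^p-pA(X)\cdot Z\bigr)\dx\\
&\le2p\int_{\{v>u\}}v^p(|X|+|Z|)^{p-1}|Z|\dx\le2p\,\eps\int_U\Bigl(|\nabla v|+\frac v\delta\Bigr)^p\dx .
\end{align*}
In the last step we used $v|X|\le|\nabla v|$ and $|Z|\le\eps/\delta$. As $\eps\to0$, Fatou's lemma gives $\int_U(V_2-V_1)(v^p-u^p)_+\dx=0$, whence $v\le u$.
\end{proof}

\section{Construction of subsolutions and supersolutions}\label{sec3}

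We say that $\Omega$ is of class $C^1$, or $C^{1,\gamma}$, if near each boundary point it is, after a rigid motion, the subgraph of a function of that class. We begin with the smooth substitute for $\delta$.

\begin{lem}\label{dist}
If $\Omega$ is of class $C^{1,\gamma}$, $0<\gamma\le1$, there is a positive $\rho\in C^\infty(\Omega)$ such that
\begin{equation}\label{rho}
\rho/\delta=1+O(\delta^\gamma),\qquad|\nabla\rho|=1+O(\delta^\gamma),\qquad\delta|\nabla^2\rho|=O(\delta^\gamma)\qquad\text{as }\delta\to0.
\end{equation}
If $\Omega$ is of class $C^1$, the same holds with $o(1)$ in place of $O(\delta^\gamma)$.
\end{lem}

\begin{proof}
For an open set $D$ whose complement has positive measure, define smooth positive functions on $D$ by
$$
F_D(x)=k_n\int_{\R^n\setminus D}|x-y|^{-n-2}\dy,\qquad\rho_D=F_D^{-1/2}.
$$
The construction commutes with rigid motions, and $\rho_{sD}(sx)=s\rho_D(x)$ for $s>0$. We can therefore fix $k_n>0$ so that $\rho_\Pi(x)=x_n$ for the half-space $\Pi=\{x_n>0\}$. We take $\rho=\rho_\Omega$.

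\smallskip
{\it Step 1.} For $\xi\in\partial\Omega$ let $\nu$ be the inner unit normal at $\xi$, and let $\Pi_\xi=\{y:(y-\xi)\cdot\nu>0\}$. We claim that
\begin{equation}\label{flat}
|(y-\xi)\cdot\nu|\le\omega(|y-\xi|)\,|y-\xi|\qquad\text{for all }y\in\Omega\,\triangle\,\Pi_\xi,
\end{equation}
where $\omega\le1$ does not depend on $\xi$, $\omega(0+)=0$, and $\omega(t)\le Ct^\gamma$ in the $C^{1,\gamma}$ case. Indeed, in each of finitely many charts $\Omega=\{g>0\}$, with $g(y)=\psi(y_1,\dots,y_{n-1})-y_n$ and so $|\nabla g|\ge1$. For $y$ in the symmetric difference, the product of $g(y)$ and $(y-\xi)\cdot\nu$ is non-positive. Hence $|(y-\xi)\cdot\nu|\le|g(y)-\nabla g(\xi)\cdot(y-\xi)|$. When $|y-\xi|$ is below a fixed radius, this gives \eqref{flat} with a modulus of continuity of $\nabla g$ as $\omega$. Beyond that radius we take $\omega=1$.

\smallskip
{\it Step 2.} Let $x\in\Omega$ and $d=\delta(x)$, and let $\xi\in\partial\Omega$ be a nearest point, so that $x=\xi+d\nu$. A rigid motion followed by the dilation by $1/d$ sends $\xi$, $x$, $\Pi_\xi$ to $0$, $e_n$, $\Pi$. Let $D$ be the image of $\Omega$, and let $S=D\,\triangle\,\Pi$. The ball $B(e_n,1)$ lies in $D\cap\Pi$, so on $S$ we have $|y-e_n|\ge1$ and hence $1+|y|\le3|y-e_n|$. By \eqref{flat}, $|y_n|\le\omega(d|y|)|y|$ on $S$. Thus $S$ meets the sphere $\{|y|=t\}$ in a set of area at most $C\omega(td)t^{n-1}$. Differentiating under the integral sign, we get for $j=0,1,2$
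$$
|\nabla^j(F_D-F_\Pi)(e_n)|\le C\int_S\frac{\dy}{(1+|y|)^{n+2}}\le C\int_0^\infty\frac{\omega(td)}{(1+t)^3}\dt .
$$
The right-hand side is $O(d^\gamma)$ in the $C^{1,\gamma}$ case, and $o(1)$ in the $C^1$ case by dominated convergence. Since $F_\Pi(e_n)=1$, the chain rule gives the same bound for $\nabla^j(\rho_D-\rho_\Pi)(e_n)$ when $d$ is small. This proves the lemma, because the three left-hand sides in \eqref{rho} equal $\rho_D(e_n)$, $|\nabla\rho_D(e_n)|$ and $|\nabla^2\rho_D(e_n)|$.
\end{proof}

In order to treat the boundary and infinity together, we call $\partial\Omega$ an {\em end} of $\Omega$, and we call $\infty$ a second end if $\Omega$ is unbounded. To each end we attach neighbourhoods $E_t$, a function $r$ which tends to $0$ at that end, and a number $\kappa\ne0$:
$$
\begin{array}{llll}
\text{at }\partial\Omega:\quad&E_t=\{x\in\Omega:\delta(x)<t\},\quad&r=\rho,\quad&\kappa=p-1;\\[1mm]
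\text{at }\infty:&E_t=\{x\in\Omega:\delta(x)>1/t\},\quad&r=1/|x|,\quad&\kappa=n-p.
\end{array}
$$
Here $t>0$ is always small. The closure of $E_{t/2}$ relative to $\Omega$ lies in $E_t$, and $E_t\setminus E_{t/2}$ is relatively compact in $E_{2t}$. Observe that $\Lambda$ is the minimum of $|\kappa/p|^p$ over the ends.

If $\Omega$ is of class $C^{1,\gamma}$, then at either end $\ell=\log r$ satisfies
\begin{equation}\label{ell}
\delta|\nabla\ell|=1+O(r^\gamma),\qquad\delta^p\Delta_p\ell=-\kappa+O(r^\gamma).
\end{equation}
At $\partial\Omega$ this follows from \eqref{rho}, since $\Delta_p\ell=\rho^{1-p}\Delta_p\rho-(p-1)\rho^{-p}|\nabla\rho|^p$. At $\infty$ it follows from $|\nabla\ell|=1/|x|$, $\Delta_p\ell=(p-n)|x|^{-p}$ and $\delta=|x|+O(1)$. For $C^1$ domains the errors in \eqref{ell} are $o(1)$. In both cases
\begin{equation}\label{int}
r^a/\delta\in L^p(E_t)\quad\Longleftrightarrow\quad a>\kappa/p .
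\end{equation}
To see this, use polar coordinates at $\infty$. At $\partial\Omega$ use Fubini's theorem in the charts, where $\delta$ is comparable to the vertical distance from the graph.

The exponents are determined by the function
$$
P(a)=\kappa|a|^{p-2}a-(p-1)|a|^p,\qquad P'(a)=(p-1)|a|^{p-2}(\kappa-pa)\quad(a\ne0).
$$
On $[\kappa/p,\infty)$ it decreases strictly from $|\kappa/p|^p$ to $-\infty$. Hence for $0<\lambda\le|\kappa/p|^p$ there is exactly one number
\begin{equation}\label{root}
a(\lambda)\ge\kappa/p\qquad\text{with}\qquad P(a(\lambda))=\lambda,
\end{equation}
and $a(\lambda)\ne0$ because $P(0)=0$.

\begin{rem}\label{dict}
In \cite{LP} the exponents are expressed through $\lambda_\alpha=(p-1)\alpha^{p-1}(1-\alpha)$. For $\alpha>0$ we have $P\bigl(\frac{\kappa\alpha}{p-1}\bigr)=\bigl|\frac{\kappa}{p-1}\bigr|^p\lambda_\alpha$. Thus near $\partial\Omega$ the function $r^{a(\lambda)}$ is comparable to $\delta^\alpha$, where $\lambda_\alpha=\lambda$ and $\frac{p-1}p\le\alpha<1$. Near $\infty$ it equals $|x|^{\alpha(p-n)/(p-1)}$, where now $\lambda_\alpha=\bigl|\frac{p-1}{p-n}\bigr|^p\lambda$, with $\frac{p-1}p\le\alpha<1$ if $p<n$ and $0<\alpha\le\frac{p-1}p$ if $p>n$. These are the three rates in \cite{LP}.
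\end{rem}

For a smooth positive function $v$ without critical points we write
$$
\LL v=-\delta^p\,v^{1-p}\Delta_pv .
$$

\begin{lem}\label{bar}
Let $\Omega$ be of class $C^{1,\gamma}$, $0<\gamma\le1$. Fix an end and a compact set $I\subset[\kappa/p,\infty)\setminus\{0\}$, and put
$$
v_a^\pm=r^a\exp(\pm r^\theta),\qquad\theta=\gamma/2.
$$
If $t$ is small enough, then for all $a\in I$
\begin{equation}\label{strict}
\LL v_a^+<P(a)<\LL v_a^-\qquad\text{in }E_t.
\end{equation}
Moreover, $v_a^\pm$ and $\delta|\nabla v_a^\pm|$ are comparable to $r^a$ in $E_t$.
\end{lem}

\begin{proof}
If $v=e^{f(\ell)}$ and $b=f'(\ell)\ne0$, then $A(\nabla v)=v^{p-1}|b|^{p-2}b\,A(\nabla\ell)$. Taking the divergence, we find
\begin{equation}\label{chain}
\LL v=-|b|^{p-2}b\;\delta^p\Delta_p\ell-(p-1)\bigl(|b|^p+|b|^{p-2}f''(\ell)\bigr)\,\delta^p|\nabla\ell|^p .
\end{equation}
For $v=v_a^\pm$ we have $b=a\pm\theta r^\theta$, which stays away from $0$ for small $r$, and $f''(\ell)=\pm\theta^2r^\theta$. By \eqref{ell} and Taylor's formula, uniformly for $a\in I$,
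\begin{align*}
\LL v_a^\pm&=P(b)\mp(p-1)|b|^{p-2}\theta^2r^\theta+O(r^{2\theta})\\
&=P(a)\mp(p-1)|a|^{p-2}(pa-\kappa+\theta)\,\theta r^\theta+O(r^{2\theta}).
\end{align*}
Since $pa-\kappa+\theta\ge\theta>0$, this proves \eqref{strict}. The last assertion follows from $\nabla v=bv\nabla\ell$ and \eqref{ell}.
\end{proof}

\section{Upper bounds and existence of minimizers}\label{sec4}

In this section and the next one we write $H=H_p(\Omega)$. By Remark~\ref{dict}, the following theorem contains \cite[Theorems 4.1 and 4.4]{LP}.

\begin{thm}\label{upper}
Let $\Omega$ be a domain with nonempty compact boundary of class $C^{1,\gamma}$, $0<\gamma\le1$, and let $p\ne n$ if $\Omega$ is unbounded. Then
$$
0<H\le\lambda_{p,\infty}(\Omega)=\Lambda .
$$
If $H<\Lambda$, then \eqref{ray} has a positive minimizer in $\W$. At each end, every positive minimizer $u$ satisfies
\begin{equation}\label{up}
u\le C\,r^{a(H)}\qquad\text{in }E_t
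\end{equation}
for some $C,t>0$. In particular, if $\Omega$ is bounded, then $u\in W^{1,p}_0(\Omega)$ and $u\le C\delta^{a(H)}$ in all of $\Omega$.
\end{thm}

\begin{proof}
{\it Step 1: $\lambda_{p,\infty}(\Omega)\ge\Lambda$.} For small $t$, the sets $E_t$ of different ends are disjoint, and their union has compact complement in $\Omega$. In each of them $\LL v^-_{\kappa/p}>|\kappa/p|^p\ge\Lambda$ by Lemma~\ref{bar}. Hence $\Lambda$ is admissible.

\smallskip
{\it Step 2: $H\le\Lambda$ and $\lambda_{p,\infty}(\Omega)\le\Lambda$.} Let $\lambda$ be either $H$ or a positive admissible number. Fix an end and a small $t$. By \eqref{ray} or by Lemma~\ref{picone}, we have $\lambda^{1/p}\|\varphi/\delta\|\le\|\nabla\varphi\|$ for all $\varphi\in\W$ supported in $E_t$. Let $\zeta$ be a Lipschitz function supported in $E_t$ and equal to $1$ in $E_{t/2}$. For $a>\kappa/p$ we may take $\varphi=\zeta r^a$, by \eqref{ell} and \eqref{int}. This gives
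$$
\lambda^{1/p}\le|a|\sup_{E_t}\delta|\nabla\ell|+\frac{\|r^a\nabla\zeta\|}{\|\zeta r^a/\delta\|}.
$$
As $a\downarrow\kappa/p$ the numerator stays bounded, while the denominator tends to infinity by \eqref{int} and Fatou's lemma. Letting next $t\to0$, we get $\lambda\le|\kappa/p|^p$. This holds for each end, so $\lambda\le\Lambda$.

\smallskip
{\it Step 3: existence.} If $H<\Lambda$, then Lemma~\ref{gap} gives a minimizer, which we may take positive. It follows that $H>0$ in all cases. Otherwise there would be a minimizer and it would be a nonzero constant, contrary to \eqref{int} with $a=0$ at $\partial\Omega$.

\smallskip
{\it Step 4: the upper bound.} Fix an end and let $a=a(H)$. Choose $t$ so that $\LL v_a^->H$ in $E_{2t}$, and then $C$ so that $u\le Cv_a^-$ in $E_t\setminus E_{t/2}$. Since $u\in\W$, Lemma~\ref{comp} applies in $E_t$ to the subsolution $u$ and the supersolution $Cv_a^-$, with $V_1=H\delta^{-p}$ and $V_2=\delta^{-p}\LL v_a^-$. Thus $u\le Cv_a^-$ in $E_t$, which is \eqref{up}. If $\Omega$ is bounded, the estimate extends to the compact set $\Omega\setminus E_t$ by continuity.
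\end{proof}

For unbounded $\Omega$ and $p>n$ it is known that $H=\Lambda$, see \cite{DPD}, so that the existence statement is empty in that case. The results of Section~\ref{sec5} are not.

The same proof gives \cite[Theorem~4.3]{LP}, without the hypothesis made there that the Hopf lemma holds in $\Omega$.

\begin{thm}\label{weak}
Let $\Omega$ be as in Theorem~\ref{upper}, but only of class $C^1$. Then $0<H\le\lambda_{p,\infty}(\Omega)=\Lambda$. If $H<\Lambda$, there is a positive minimizer $u$, and $u\le C_\eps r^{a(H)-\eps}$ near each end for every $\eps>0$.
\end{thm}

\begin{proof}
By \eqref{chain} and the $C^1$ form of \eqref{ell}, $\LL(r^b)\to P(b)$ at the end whenever $b\ne0$. In Step~1, the function $r^{\kappa/p}$ now shows that every $\lambda<\Lambda$ is admissible. Steps 2 and 3 are unchanged. In Step~4 replace $v_a^-$ by $r^b$ with $b=a(H)-\eps$. As $a(H)>\kappa/p$, we may assume $\eps$ so small that $b>\kappa/p$ and $b\ne0$, and then $P(b)>H$.
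\end{proof}

\section{Lower bounds and non-existence of minimizers}\label{sec5}

We now apply Lemma~\ref{comp} with the barrier as the subsolution. The result contains \cite[Theorems 5.1 and 5.4]{LP}.

\begin{thm}\label{lower}
Let $\Omega$ be as in Theorem~\ref{upper}. Fix an end and let $0<\lambda\le|\kappa/p|^p$. If $u$ is a continuous positive supersolution of \eqref{eq} in some $E_s$, then there are $c,t>0$ such that
\begin{equation}\label{low}
u\ge c\,r^{a(\lambda)}\qquad\text{in }E_t.
\end{equation}
Consequently, if \eqref{ray} has a minimizer, then $H<\Lambda$.
\end{thm}

\begin{proof}
Let $a=a(\lambda)$, and choose $a'>a$ so that $I=[a,a']$ does not contain $0$. Take $t<s/2$ such that the conclusions of Lemma~\ref{bar} hold in $E_{2t}$. By compactness there is $c>0$ such that $cv_b^+\le u$ in $E_t\setminus E_{t/2}$ for all $b\in I$. If $a<b\le a'$, then $\LL v_b^+<P(b)<\lambda$ in $E_t$, and $|\nabla v_b^+|+v_b^+/\delta\in L^p(E_t)$ by \eqref{int}. Hence Lemma~\ref{comp} gives $cv_b^+\le u$ in $E_t$. Since $c$ and $t$ do not depend on $b$, we obtain \eqref{low} by letting $b\downarrow a$.

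Suppose now that $H=\Lambda$ and that $u$ is a minimizer, which we may take positive. At one of the ends $H=|\kappa/p|^p$, that is, $a(H)=\kappa/p$. Then \eqref{low} and \eqref{int} show that $u/\delta\notin L^p(\Omega)$, a contradiction. As $H\le\Lambda$ by Theorem~\ref{upper}, the proof is complete.
\end{proof}

With a smaller $c$, the estimate at $\partial\Omega$ extends to any compact subset of $\Omega$ on which $u$ is continuous and positive. This is the form in which it is stated in \cite[Theorem~5.1]{LP}.

We finish with the two-sided estimates, including those of \cite[Corollaries 5.2 and 5.5]{LP}. Let $u$ be a positive solution of \eqref{eq} outside a compact set $K\subset\Omega$. It is said to have {\em minimal growth} if the following holds for every smooth open set $G$ with $K\subset G\Subset\Omega$: each positive supersolution in $\Omega\setminus\overline G$ which is continuous up to $\partial G$ and dominates $u$ on $\partial G$ also dominates $u$ in $\Omega\setminus\overline G$.

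\begin{corol}\label{cor}
Let $\Omega$ be as in Theorem~\ref{upper}. Let $u$ be either a positive minimizer of \eqref{ray}, in which case we put $\lambda=H$, or a positive solution of \eqref{eq} of minimal growth with $0<\lambda\le\Lambda$. Then at each end there are $C,t>0$ such that
$$
C^{-1}r^{a(\lambda)}\le u\le C\,r^{a(\lambda)}\qquad\text{in }E_t.
$$
\end{corol}

\begin{proof}
The lower bound is \eqref{low}, and the upper bound for minimizers is \eqref{up}. If $u$ has minimal growth, choose $G$ so large that $\Omega\setminus G$ is covered by disjoint sets $E_t$, one for each end, in which $\LL v^-_{a(\lambda)}>\lambda$. These barriers form a positive supersolution in $\Omega\setminus\overline G$. A multiple of it dominates $u$ on $\partial G$, and hence in $\Omega\setminus\overline G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W.~Allegretto and Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} {\bf 32} (1998), 819--830.

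\bibitem{CW} J.~Chabrowski and M.~Willem, Hardy's inequality on exterior domains, {\em Proc. Amer. Math. Soc.} {\bf 134} (2006), 1019--1022.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, {\em Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry}, Springer, Berlin, 1987.

\bibitem{DP} U.~Das and Y.~Pinchover, The space of Hardy-weights for quasilinear equations: Maz'ya-type characterization and sufficient conditions for existence of minimizers, arXiv:2202.12324.

\bibitem{DPD} U.~Das, Y.~Pinchover and B.~Devyver, On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary, {\em J. Spectr. Theory} {\bf 15} (2025), 1089--1138.

\bibitem{DFM} G.~David, J.~Feneuil and S.~Mayboroda, Dahlberg's theorem in higher co-dimension, {\em J. Funct. Anal.} {\bf 276} (2019), 2731--2820.

\bibitem{DS} J.~I.~D\'{\i}az and J.~E.~Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987), 521--524.

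\bibitem{LP} P.~D.~Lamberti and Y.~Pinchover, $L^p$ Hardy inequality on $C^{1,\gamma}$ domains, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 19} (2019), 1135--1159; arXiv:1611.00563.

\bibitem{Li} G.~M.~Lieberman, Regularized distance and its applications, {\em Pacific J. Math.} {\bf 117} (1985), 329--352.

\bibitem{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, On the best constant for Hardy's inequality in $\R^n$, {\em Trans. Amer. Math. Soc.} {\bf 350} (1998), 3237--3255.

\bibitem{MS} M.~Marcus and I.~Shafrir, An eigenvalue problem related to Hardy's $L^p$ inequality, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 29} (2000), 581--604.

\bibitem{Se} J.~Serrin, Local behavior of solutions of quasi-linear equations, {\em Acta Math.} {\bf 111} (1964), 247--302.

\bibitem{Te} A.~Tertikas, Critical phenomena in linear elliptic problems, {\em J. Funct. Anal.} {\bf 154} (1998), 42--66.

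\bibitem{Tr} N.~S.~Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, {\em Comm. Pure Appl. Math.} {\bf 20} (1967), 721--747.

\end{thebibliography}

\end{document}
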